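\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pQ}{\mathbb{Q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of polynomial mixing for the weakly damped
stochastic NLS equation on the real line}
\author{Claude}
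\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nersesyan and Pan proved that the white-forced cubic Schr\"odinger equation
on the line mixes faster than any power of time, whatever the size of the
damping, once sufficiently many modes are forced. We give a short proof of
their theorem. Adding a compact quadratic form to the squared $L^2$-norm
yields a deterministic Foia\c{s}--Prodi estimate that involves only weighted
$H^1$-energies. The Girsanov theorem turns it into a continuity estimate for
the Markov semigroup, and the rate of mixing follows from a scalar recursion
for oscillations. The argument also shows that the stationary measure is
unique among all probability measures on~$H^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the defocusing nonlinear Schr\"odinger (NLS) equation
with linear damping and additive noise,
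\begin{equation}\label{nls}
\partial_tu+\alpha u-i\partial_x^2u+i|u|^2u=b\partial_tW,
\qquad u|_{t=0}=u_0,\qquad x\in\R.
\end{equation}
The number $\alpha>0$ is arbitrary, and
\[
bW_t=\sum_{j\ge1}b_j\big(\beta^1_j(t)+i\beta^2_j(t)\big)e_j .
\]
Here $b_j\ge0$, the $\beta_j^k$ are independent standard Brownian motions,
and the functions $e_j\in H^4$ form an orthonormal basis of $L^2(\R;\R)$.
With $\varphi(x)=\sqrt{1+x^2}$, the standing hypothesis is
\[
\mathcal B_\varphi:=\sum_{j\ge1}b_j^2\|\varphi e_j\|^2<\infty,\qquad
\mathcal B_4:=\sum_{j\ge1}b_j^2\|e_j\|_{H^4}^2<\infty .
\]
Put $U(t)=e^{it\partial_x^2}$ and $S(t)=e^{-\alpha t}U(t)$. Solutions are
understood in the mild sense:
\begin{equation}\label{mild}
u_t=S(t)u_0-i\int_0^tS(t-s)(|u_s|^2u_s)\,\dd s+z_t,\qquad
z_t:=\int_0^tS(t-s)\,b\,\dd W_s .
\end{equation}
We take the Cauchy theory as known \cite{DD03,EKZ17}: for $u_0\in H^1$ the
solution is unique, is almost surely global, and depends continuously
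on~$u_0$ as an element of $C(\R_+;H^1)$; it defines a Feller Markov process
in~$H^1$. Let $P_t(u_0,\cdot)$ be the law of~$u_t$, and let $\PP_t$
and~$\PP_t^*$ be the semigroups induced on functions and on measures. A
measure~$\nu$ is called stationary when $\PP_t^*\nu=\nu$ for all~$t\ge0$.

\begin{maintheorem}
There is an integer $N_0\ge1$, determined by $\alpha$, $\mathcal B_\varphi$,
$\mathcal B_4$, and the basis $\{e_j\}$, with the following property. If
\begin{equation}\label{nondeg}
b_j\ne0\quad\text{for }1\le j\le N_0,
\end{equation}
then \eqref{nls} has exactly one stationary measure $\nu\in\mathcal P(H^1)$.
It is concentrated on~$H^2$, and all its $H^2$-moments are finite. For any
$q\ge1$ and $\theta>0$ there is $c_{q,\theta}>0$ such that
\begin{equation}\label{mixing}
\|\PP_t^*\lambda-\nu\|^*_{L(H^1)}\le c_{q,\theta}
\Big(1+\int_{H^2}\|u\|_{H^2}^{\theta}\,\lambda(\dd u)\Big)t^{-q},
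\qquad \lambda\in\mathcal P(H^2),\ t>0.
\end{equation}
\end{maintheorem}

With $\theta=20$ and uniqueness restricted to $\mathcal P(H^2)$, this is the
theorem of Nersesyan and Pan~\cite{NP26}, and our aim is to simplify its
proof. Uniqueness in $\mathcal P(H^1)$, which is left open in~\cite{NP26},
comes at no cost, because $H^2$-bounds enter our argument only in its last
step. The freedom in~$\theta$ is a formal consequence of the freedom in~$q$.
Apart from the Cauchy theory, we use only textbook results; no statement
of~\cite{NP26} is needed.

Mixing for the weakly damped white-forced NLS equation was first obtained by
Debussche and Odasso~\cite{DO05}, on a bounded interval. In the whole space,
stationary measures were constructed in~\cite{EKZ17}, and the case of large
damping was treated in~\cite{BFZ23,NS25}. The proof in~\cite{NP26} joins the
coupling scheme of~\cite{DO05} to the weighted estimates of Nersesyan and
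Zhao~\cite{NZ24}. It rests on a Foia\c{s}--Prodi estimate in~$H^1$ that holds
in expectation and involves the $H^2$-energies of both processes. This is
followed by repeated maximal couplings, recurrence to small balls of~$H^2$,
and moment bounds for the last decoupling time.

On tori, the fact that the damped NLS flow contracts modulo a compact operator
has been used for bounded noise in~\cite{CXZZ25,CXZ26}, and for degenerate
white noise by Liu, Lu, and Shi~\cite{LLS26}. Like us, the latter authors
compare solutions in~$L^2$ and pass to~$H^1$ afterwards. Their criterion uses
the Malliavin derivative and a renewal coupling. It assumes that the sublevel
sets of the Lyapunov function are compact in~$L^2$, which is false for the
energy on~$\R$.

Our proof has three parts. The first is deterministic. Let $w$ be the
difference of two solutions, one of which is pushed toward the other by a
finite-dimensional linear feedback. Up to a small error, the growth
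of~$\|w\|^2$ is caused by the mass of~$w$ in a bounded interval. Free waves
leave that interval, so this local mass can be cancelled by the time
derivative of a quadratic form $\langle\sJ w,w\rangle$. The operator~$\sJ$ is
compact, and for this reason a feedback of finite rank suffices. Operators of
this kind are familiar from Kato's theory of smoothing~\cite{Ka68} and, as
weighted Gramians, from stabilization theory~\cite{Ko97}. To control the
solutions far from the origin we use a weighted $L^2$-norm, as
in~\cite{NZ24,NP26}, but our weight is bounded and independent of time.

The second part is a generalized coupling with a stopped feedback, a device
taken from \cite{Ha02,GMR17,BKS20}; see \cite{GMR21} for its use with the
weakly damped KdV equation. It gives an inequality of asymptotic strong Feller
type (cf.~\cite{HM06,BW19}) on the set where the energy is at most~$\rho$,
with a constant $Ce^{\alpha\rho/2}$ and an additive error~$C_q\rho^{-q}$.

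The third part is a Doeblin argument in the spirit of~\cite{HM08}. Instead of
removing the additive error, we tie the level~$\rho$ to the final time. Over
a time of order~$\rho$, the oscillation of $\PP_tf$ on the set above shrinks
by a factor independent of~$\rho$, up to an error~$C_q\rho^{-q}$. After a
time~$\rho^2$, only the error is left.

The three parts occupy Sections~\ref{S:FP}, \ref{S:aux}, and~\ref{S:proof}.
The Appendix contains the energy estimates and an irreducibility lemma, with
their proofs.

\subsection*{Notation}

\emph{Function spaces.} The spaces $L^p$ and $H^k$ consist of complex-valued
functions on~$\R$. We write $\|\cdot\|$ for the $L^2$-norm and for the norm of
operators on~$L^2$, and set
$\langle u,v\rangle=\mathrm{Re}\int u\bar v\,\dd x$ and
$\|u\|_{H^k}^2=\sum_{l\le k}\|\partial_x^lu\|^2$. The orthogonal projection
onto the complex span of $e_1,\dots,e_N$ is~$\sP_N$, and $\sQ_N=I-\sP_N$. The
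closed ball of radius~$\delta$ about zero in~$H^1$ is $B_{H^1}(\delta)$.

\smallskip\noindent
\emph{Functions and measures.} For $g:H^1\to\R$ and $D\subset H^1$, let
\[
\osc_Dg=\sup_Dg-\inf_Dg,\qquad \osc g=\osc_{H^1}g,\qquad
\Lip g=\sup_{u\ne u'}\frac{|g(u)-g(u')|}{\|u-u'\|}.
\]
Note that the denominator is the $L^2$-norm. We denote by $\mathcal X$ the
class of bounded functions with $\Lip g<\infty$. The norm $\|f\|_{L(H^1)}$ is
the sum of $\sup|f|$ and the Lipschitz constant of~$f$ for the $H^1$-norm. The
set $\mathcal P(H^1)$ of Borel probability measures carries the metric
\[
\|\mu_1-\mu_2\|^*_{L(H^1)}=\sup_{\|f\|_{L(H^1)}\le1}
\Big|\int f\,\dd\mu_1-\int f\,\dd\mu_2\Big|,
\]
which is complete and induces weak convergence \cite[Section~1.2]{KS12}. The
measures giving full mass to~$H^2$ form $\mathcal P(H^2)$. Finally,
$\|\mu_1-\mu_2\|_{\rm var}=\sup_E|\mu_1(E)-\mu_2(E)|$.

\smallskip\noindent
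\emph{Constants.} From now on $q\ge2$ is an arbitrary integer; this is enough
for~\eqref{mixing}. The constants $C$ and~$C_q$ may depend on~$\alpha$ and on
the noise, but never on time, on the level~$\rho$, on initial data, or on test
functions.

\section{Foia\c{s}--Prodi estimate in \texorpdfstring{$L^2$}{L2}}\label{S:FP}

This section is deterministic and has a single parameter $A\ge4$. Let $\chi$
be the indicator function of $[-A,A]$, put $\varphi_A(x)=\min\{|x|,A\}$ and
$\gamma=A^3$, and define on~$H^1$ the weighted energy
\begin{equation}\label{V}
V(u):=1+\|u\|_{H^1}^2+\frac12\|u\|_{L^4}^4+\frac{\alpha^2}4\|\varphi_Au\|^2 .
\end{equation}
It gives the pointwise bounds
\begin{equation}\label{pointwise}
|u|^2\le V(u),\qquad
|u|^2\le A^2\chi+\frac{2(1+\alpha^{-1})}{A}\,V(u).
\end{equation}
The first follows from $|u|^2\le\|u\|\|\partial_xu\|$. For the second, on
$[-A,A]$ we combine $|u|^2\le A^2+|u|^3/A$ with
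$|u|^3\le\frac32\|u\|_{L^4}^2\|\partial_xu\|\le2V(u)$. Outside that interval,
\[
|u(x)|^2\le2\int_{|y|>A}|u||\partial_xu|\,\dd y
\le\frac2A\|\varphi_Au\|\|\partial_xu\|\le\frac{2}{\alpha A}V(u).
\]

We shall correct the $L^2$-norm by means of the strong integral
\[
\sJ:=\int_0^\infty e^{-2\gamma s}\,U(-s)\chi U(s)\,\dd s .
\]
This is a self-adjoint operator on~$L^2$ with $0\le\sJ\le(2\gamma)^{-1}$.

\begin{lemma}\label{L:J}
{\rm(i)} $\|\sJ\sQ_N\|\to0$ as $N\to\infty$.

\noindent{\rm(ii)} If $w,f\in C([0,T];L^2)$ and
$\partial_tw=i\partial_x^2w+f$, then
\[
\frac{\dd}{\dd t}\|w\|^2=2\langle w,f\rangle,\qquad
\frac{\dd}{\dd t}\langle\sJ w,w\rangle
=-\|\chi w\|^2+2\langle\sJ w,\gamma w+f\rangle .
\]
\end{lemma}

\begin{proof}
(i) The kernel of $U(t)$ has modulus $(4\pi|t|)^{-1/2}$, so the
Hilbert--Schmidt norm of $\chi U(t)\chi$ equals $A(\pi|t|)^{-1/2}$. Since
\[
\sJ^2=\int_0^\infty\!\!\int_0^\infty e^{-2\gamma(s+r)}\,
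U(-s)\,\chi U(s-r)\chi\,U(r)\,\dd s\,\dd r
\]
and $e^{-2\gamma(s+r)}|s-r|^{-1/2}$ is integrable, $\sJ^2$ is a
Hilbert--Schmidt operator. Therefore
\[
\|\sJ\sQ_N\|^4=\|\sQ_N\sJ^2\sQ_N\|^2\le\sum_{j>N}\|\sJ^2e_j\|^2\to0 .
\]

(ii) The function $y_t=U(-t)w_t$ belongs to $C^1([0,T];L^2)$, with derivative
$U(-t)f_t$. It remains to differentiate the identities $\|w_t\|^2=\|y_t\|^2$
and
\[
\langle\sJ w_t,w_t\rangle
=\int_t^\infty e^{-2\gamma(s-t)}\|\chi U(s)y_t\|^2\,\dd s .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:FP}
Let $\kappa=32+8/\alpha$, and let $N$ satisfy $\|\sJ\sQ_N\|\le\gamma^{-2}$.
Suppose that $u,v\in C([0,T];H^1)$ and that $w=u-v$ solves
\begin{equation}\label{diff}
\partial_tw+\alpha w-i\partial_x^2w+i(|u|^2u-|v|^2v)=-\gamma\sP_Nw .
\end{equation}
Then, for $0\le t\le T$,
\[
\|w_t\|^2\le2\|w_0\|^2\exp\Big(-2\alpha t
+\frac\kappa A\int_0^t\big(V(u_s)+V(v_s)\big)\,\dd s\Big).
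\]
\end{proposition}

\begin{proof}
Write $\cV=V(u)+V(v)\ge2$ and $\cN=-i(|u|^2u-|v|^2v)$, so that
$|\cN|\le2(|u|^2+|v|^2)|w|$. We apply Lemma~\ref{L:J}(ii) with
$f=-\alpha w-\gamma\sP_Nw+\cN$. By the second bound in~\eqref{pointwise},
\begin{equation}\label{e1}
\Big(\frac{\dd}{\dd t}+2\alpha\Big)\|w\|^2\le2\langle w,\cN\rangle
\le8A^2\|\chi w\|^2+\frac{8(1+\alpha^{-1})}A\,\cV\|w\|^2 .
\end{equation}
Next, $\gamma w+f=-\alpha w+\gamma\sQ_Nw+\cN$, and $\|\cN\|\le2\cV\|w\|$ by
the first bound in~\eqref{pointwise}. Using $\|\sJ\sQ_N\|\le\gamma^{-2}$ and
$\|\sJ\|\le(2\gamma)^{-1}$, we get
\begin{align}
\Big(\frac{\dd}{\dd t}+2\alpha\Big)\langle\sJ w,w\rangle
&=-\|\chi w\|^2+2\gamma\langle w,\sJ\sQ_Nw\rangle+2\langle\sJ w,\cN\rangle
\notag\\
&\le-\|\chi w\|^2+\frac3{A^3}\,\cV\|w\|^2 .\label{e2}
\end{align}
Set $\cE=\|w\|^2+8A^2\langle\sJ w,w\rangle$. As $A\ge4$, we have
$\|w\|^2\le\cE\le2\|w\|^2$. When \eqref{e2} is multiplied by $8A^2$ and added
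to~\eqref{e1}, the local mass cancels, leaving
\[
\frac{\dd\cE}{\dd t}+2\alpha\cE\le\frac\kappa A\,\cV\,\cE .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Estimate for the auxiliary process}\label{S:aux}

For $\rho\ge1$, let $D_\rho=\{u\in H^1:V(u)\le\rho\}$. By
Lemma~\ref{L:V}(ii), a solution of~\eqref{nls} starting in~$D_\rho$ satisfies
\begin{equation}\label{growth}
\int_0^tV(u_s)\,\dd s\le K(t+\rho)\qquad\text{for all }t\ge0
\end{equation}
with probability at least $1-C_q\rho^{-q}$. The constant~$K$ depends only on
$\alpha$, $\mathcal B_\varphi$, and~$\mathcal B_4$; in particular, \emph{it
does not depend on~$A$}. We may therefore fix
\begin{equation}\label{choice}
A:=\max\{4,\,2\kappa K/\alpha\},\qquad
N_0:=\min\{N\ge1:\|\sJ\sQ_N\|\le\gamma^{-2}\}.
\end{equation}
This is the integer of the Main Theorem, and \eqref{nondeg} is assumed in this
section and the next.

\begin{proposition}\label{P:cont}
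For any $\rho\ge1$, $u_0,u_0'\in D_\rho$, $t\ge0$, and $g\in\mathcal X$,
\begin{equation}\label{cont}
\begin{aligned}
|\PP_tg(u_0)-\PP_tg(u_0')|
&\le Ce^{\alpha\rho/2}\|u_0-u_0'\|\big(e^{-\alpha t/2}\Lip g+\osc g\big)\\
&\quad+C_q\rho^{-q}\osc g .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $r:=\sqrt2\,e^{\alpha\rho/2}\|u_0-u_0'\|$ is positive.

\smallskip\noindent\emph{Step 1: the auxiliary process.}
Let $u$ be the solution of~\eqref{nls} issued from~$u_0$, and let $v$ solve
\begin{gather*}
\partial_tv+\alpha v-i\partial_x^2v+i|v|^2v=h+b\partial_tW,\qquad v_0=u_0',\\
h_t:=\mathbf 1_{t<\tau}\,\gamma\sP_{N_0}(u_t-v_t),\qquad
\tau:=\inf\Big\{t:\int_0^t\|u_s-v_s\|^2\,\dd s\ge\frac{r^2}\alpha\Big\},
\end{gather*}
where $\inf\varnothing=\infty$. In other words, we solve with the feedback
until~$\tau$ and without it afterwards. The cubic term is Lipschitz on bounded
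subsets of~$H^1$ and $\sP_{N_0}$ is bounded on~$H^1$. Hence the contraction
principle gives a unique adapted solution up to the time $\zeta\le\infty$ at
which its $H^1$-norm blows up. We set $h_t=0$ for $t\ge\zeta$.

\smallskip\noindent\emph{Step 2: change of measure.}
By~\eqref{nondeg}, we can write
$h=\sum_{j\le N_0}b_j(\xi_j^1+i\xi_j^2)e_j$ with a progressively measurable
process~$\xi$ in~$\R^{2N_0}$. The definition of~$\tau$ gives the deterministic
bound $\int_0^\infty|\xi|^2\dd s\le Cr^2$. By Novikov's criterion and the
Girsanov theorem, the formula
\[
\frac{\dd\pQ}{\dd\pP}
=\exp\Big(-\int_0^\infty\xi\cdot\dd\beta-\frac12\int_0^\infty|\xi|^2\dd s\Big)
\]
defines a probability~$\pQ$, equivalent to the original probability~$\pP$,
under which $bW+\int_0^\cdot h\,\dd s$ is a Wiener process with the same law
as~$bW$ under~$\pP$. Thus, under~$\pQ$, the process~$v$ is a solution
of~\eqref{nls} issued from~$u_0'$. In particular, $\zeta=\infty$ almost
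surely. Moreover, Pinsker's inequality gives
\begin{equation}\label{tv}
2\|\pP-\pQ\|_{\rm var}^2\le\E\log\frac{\dd\pP}{\dd\pQ}
=\frac12\E\int_0^\infty|\xi|^2\dd s\le Cr^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\Omega_*$ be the event that both $u$ and~$v$ satisfy~\eqref{growth}. We
apply Lemma~\ref{L:V}(ii) to~$u$ under~$\pP$ and to~$v$ under~$\pQ$. In view
of~\eqref{tv},
\[
\pP(\Omega_*^c)\le C_q\rho^{-q}+Cr .
\]
Until time~$\tau$, the difference $w=u-v$ solves~\eqref{diff} with $N=N_0$.
On~$\Omega_*$, Proposition~\ref{P:FP} and~\eqref{choice} therefore yield
\[
\|w_t\|^2\le2\|w_0\|^2e^{-2\alpha t+\alpha(t+\rho)}=r^2e^{-\alpha t},
\qquad t<\tau .
\]
If $\tau$ were finite, this would give
$\int_0^\tau\|w_s\|^2\dd s<r^2/\alpha$, contrary to its definition. So
$\tau=\infty$ on~$\Omega_*$, and for all $t\ge0$,
\begin{align*}
|\PP_tg(u_0)-\PP_tg(u_0')|&=|\E\,g(u_t)-\E_{\pQ}\,g(v_t)|\\
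&\le\E|g(u_t)-g(v_t)|+\|\pP-\pQ\|_{\rm var}\osc g\\
&\le re^{-\alpha t/2}\Lip g+(C_q\rho^{-q}+Cr)\osc g .\qedhere
\end{align*}
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\subsection{Decay of oscillations}

We first prove mixing in the $L^2$-distance, for all data in~$H^1$.

\begin{proposition}\label{P:L2}
For any $f\in\mathcal X$, $u_0,u_0'\in H^1$, and $t>0$,
\begin{equation}\label{L2mix}
|\PP_tf(u_0)-\PP_tf(u_0')|
\le C_q\big(\sup|f|+\Lip f\big)\big(V(u_0)+V(u_0')\big)t^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
We normalize $f$ so that $\sup|f|+\Lip f\le1$. Only large~$t$ need be
considered, and we write $t=2\rho^2$.

\smallskip\noindent\emph{Step 1: a Doeblin inequality.}
Use \eqref{cont} with $q=2$ at a fixed level $\rho_1\ge2$, so large that the
last term is at most $\frac14\osc g$. If $\delta\in(0,1]$ is small enough,
then $B:=B_{H^1}(\delta)$ is contained in~$D_{\rho_1}$ and
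\[
\osc_B\PP_sg\le\tfrac12\osc g+e^{-\alpha s/2}\Lip g,
\qquad s\ge0,\ g\in\mathcal X .
\]
We fix such a~$\delta$. By Lemma~\ref{L:irr}, there is $p\in(0,1)$ such that
$P_\rho(u,B)\ge p$ for all large~$\rho$ and all $u\in D_\rho$. For these~$u$
we can write $P_\rho(u,\cdot)=p\mu_u+(1-p)\mu_u'$, where $\mu_u,\mu_u'$ are
probability measures and $\mu_u(B)=1$. Integrating $\PP_{2\rho}g$ against this
decomposition, we find
\begin{equation}\label{doeblin}
\begin{aligned}
\osc_{D_\rho}\PP_{3\rho}g&\le p\osc_B\PP_{2\rho}g+(1-p)\osc g\\
&\le(1-p/2)\osc g+e^{-\alpha\rho}\Lip g .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: the recursion.}
Let $s\ge0$, $f_s=\PP_sf$, and $a(s)=\osc_{D_\rho}f_s$. By~\eqref{cont},
\[
|f_s(u)-f_s(u')|\le L\|u-u'\|+\eta,\qquad u,u'\in D_\rho,
\]
where $L=Ce^{\alpha\rho/2}$ and $\eta=C_q\rho^{-q}$ do not depend on~$s$. We
approximate~$f_s$ by McShane's formula~\cite{Mc34}:
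\[
g(u):=\min\Big\{\sup_{D_\rho}f_s,\
\inf_{u'\in D_\rho}\big(f_s(u')+L\|u-u'\|\big)\Big\},\qquad u\in H^1 .
\]
All values of~$g$ lie between $\inf_{D_\rho}f_s$ and $\sup_{D_\rho}f_s$, and
\[
\Lip g\le L,\qquad\osc g\le a(s),\qquad
f_s-\eta\le g\le f_s\ \text{ on }D_\rho .
\]
Since $|f_s-g|\le2$ everywhere, Lemma~\ref{L:V}(i) shows that, for
$u\in D_\rho$,
\[
|\PP_{3\rho}f_s(u)-\PP_{3\rho}g(u)|\le\eta+2P_{3\rho}(u,D_\rho^c)
\le C_q\rho^{-q}+2\rho e^{-3\alpha\rho/2}\le C_q\rho^{-q}.
\]
Now apply \eqref{doeblin} to~$g$. As $e^{-\alpha\rho}L\le C_q\rho^{-q}$, we
obtain
\begin{equation}\label{recursion}
a(s+3\rho)\le(1-p/2)\,a(s)+C_q\rho^{-q},\qquad s\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.}
We have $a\le2$, and $p$ does not depend on~$\rho$. Hence
$\lfloor\rho/3\rfloor$ applications of~\eqref{recursion} give
\[
a(\rho^2)\le2(1-p/2)^{\lfloor\rho/3\rfloor}+2p^{-1}C_q\rho^{-q}
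\le C_q\rho^{-q}.
\]
Finally, $\PP_tf=\PP_{\rho^2}f_{\rho^2}$, so that by Lemma~\ref{L:V}(i)
\begin{align*}
|\PP_tf(u_0)-\PP_tf(u_0')|
&\le a(\rho^2)+2P_{\rho^2}(u_0,D_\rho^c)+2P_{\rho^2}(u_0',D_\rho^c)\\
&\le C_q\big(V(u_0)+V(u_0')\big)\rho^{-q}.
\end{align*}
With $2q$ in place of~$q$, this is~\eqref{L2mix}.
\end{proof}

\subsection{End of the proof}

\noindent\emph{Step 1: from $L^2$ to $H^1$.}
Let $\Pi_R$ be the Fourier projection onto the frequencies in $[-R,R]$. Then
\[
\|\Pi_Ru\|_{H^1}\le(1+R)\|u\|,\qquad
\|u-\Pi_Ru\|_{H^1}\le R^{-1}\|u\|_{H^2}.
\]
Thus, if $\|f\|_{L(H^1)}\le1$, the function $f^R=f\circ\Pi_R$ satisfies
\[
\sup|f^R|+\Lip f^R\le1+R,\qquad|f(u)-f^R(u)|\le R^{-1}\|u\|_{H^2}.
\]
For $t\ge1$, take $R=t^q$, apply \eqref{L2mix} to~$f^R$ with exponent~$2q$,
and bound the contribution of $f-f^R$ by Lemma~\ref{L:H2}. Since
$V(u)\le C(1+\|u\|_{H^2})^4$, we get
\begin{equation}\label{H1mix}
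|\PP_tf(u_0)-\PP_tf(u_0')|
\le C_{q,\theta}\big(1+\|u_0\|_{H^2}^\theta+\|u_0'\|_{H^2}^\theta\big)t^{-q}
\end{equation}
for $u_0,u_0'\in H^2$ and $\theta=12$. The left-hand side is at most~$2$, so
this also holds for $t<1$. It extends to every $\theta>0$: this is obvious for
$\theta>12$, and for $\theta<12$ we use $\min\{2,y\}\le2y^{\theta/12}$ and the
fact that $q$ is arbitrary.

\smallskip\noindent\emph{Step 2: existence and mixing.}
By Lemma~\ref{L:H2}, each $H^2$-moment of $\nu_s:=P_s(0,\cdot)$ is bounded
uniformly in~$s$. Take $u_0=0$ in~\eqref{H1mix} and integrate with respect to
$\nu_s(\dd u_0')$. This gives
\[
\|\nu_t-\nu_{t+s}\|^*_{L(H^1)}\le C_qt^{-q},\qquad s\ge0,
\]
so $\nu_t$ converges in $\mathcal P(H^1)$ to a measure~$\nu$, which is
stationary by the Feller property. The function
$\|\cdot\|_{H^2}:H^1\to[0,\infty]$ is lower semicontinuous. Hence all
$H^2$-moments of~$\nu$ are finite, and in particular $\nu(H^2)=1$. Integrating
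\eqref{H1mix} with respect to $\lambda(\dd u_0)\,\nu(\dd u_0')$, we
obtain~\eqref{mixing}.

\smallskip\noindent\emph{Step 3: uniqueness.}
Let $\nu'\in\mathcal P(H^1)$ be stationary, and let $\|f\|_{L(H^1)}\le1$. For
all~$t$,
\[
\int f^R\,\dd\nu-\int f^R\,\dd\nu'
=\iint\big(\PP_tf^R(u_0)-\PP_tf^R(u_0')\big)\,\nu(\dd u_0)\,\nu'(\dd u_0').
\]
The integrand is bounded by~$2$ and, by~\eqref{L2mix}, tends to zero pointwise
as $t\to\infty$. So the left-hand side vanishes. Letting $R\to\infty$, we find
$\int f\,\dd\nu=\int f\,\dd\nu'$, whence $\nu'=\nu$.\qed

\appendix
\refstepcounter{section}
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

Here $A\ge4$ is arbitrary, and condition~\eqref{nondeg} is not used.

\subsection{Weighted energy estimates}

Let $Y(u)=i\partial_x^2u-i|u|^2u$, and let $\sigma$ run over the vectors
$b_je_j$ and $ib_je_j$, $j\ge1$. For a continuous polynomial $F:H^2\to\R$ and
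$u\in H^4$, set
\[
\cL F=DF(u)\big(Y(u)-\alpha u\big)+\frac12\sum_\sigma D^2F(u)(\sigma,\sigma),
\qquad\Gamma F=\sum_\sigma\big(DF(u)\sigma\big)^2 .
\]
For integers $n\ge2$,
\begin{equation}\label{chain}
\cL F^n=nF^{n-1}\cL F+\tfrac12n(n-1)F^{n-2}\,\Gamma F .
\end{equation}
If $u_0\in H^4$, then $u\in C(\R_+;H^4)$. This follows from~\eqref{mild} and
Gronwall's lemma, since $z\in C(\R_+;H^4)$ and
$\||u|^2u\|_{H^4}\le C\|u\|_{L^\infty}^2\|u\|_{H^4}$. For such data the
equation holds in~$H^2$, and It\^o's formula says that
$F(u_t)-F(u_0)-\int_0^t\cL F(u_s)\,\dd s$ is a local martingale with quadratic
variation $\int_0^t\Gamma F(u_s)\,\dd s$. By localization and Fatou's lemma,
for $F\ge0$ and $c>0$,
\begin{equation}\label{lyap}
\cL F\le-cF+C\quad\Longrightarrow\quad\E F(u_t)\le e^{-ct}F(u_0)+C/c .
\end{equation}

\begin{lemma}\label{L:V}
There are constants $K$ and $C_q$, depending only on $\alpha$,
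$\mathcal B_\varphi$, $\mathcal B_4$ and, in the case of~$C_q$, on~$q$, such
that the following holds for all $\rho\ge1$.
\begin{itemize}
\item[\rm(i)] $P_t(u_0,D_\rho^c)\le e^{-\alpha t/2}V(u_0)+C_q\rho^{-q}$ for
$u_0\in H^1$ and $t\ge0$.
\item[\rm(ii)] If $u_0\in D_\rho$, then \eqref{growth} fails with probability
at most $C_q\rho^{-q}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements bound the probability of an open subset of $C(\R_+;H^1)$.
Moreover, $H^4$ is dense in~$H^1$, and $H^4\cap D_\rho$ is dense in~$D_\rho$.
By continuous dependence, we may assume that $u_0\in H^4$. No constant in this
proof depends on~$A$.

\smallskip\noindent\emph{Step 1: the drift.}
The vector field~$Y$ conserves $\|u\|_{H^1}^2+\frac12\|u\|_{L^4}^4$. As
$|\varphi_A'|\le1$, an integration by parts gives
\[
DV(u)Y(u)=-\alpha^2\langle\varphi_A\varphi_A'u,i\partial_xu\rangle
\le\alpha^2\|\varphi_Au\|\|\partial_xu\|\le\alpha(V-1).
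\]
Since $DV(u)u\ge2(V-1)$, it follows that
\begin{equation}\label{det}
DV(u)\big(Y(u)-\alpha u\big)\le-\alpha(V-1).
\end{equation}
Put $[\sigma]=\|\sigma\|_{H^1}+\|\varphi\sigma\|$, so that
$\sum_\sigma[\sigma]^2\le4(\mathcal B_4+\mathcal B_\varphi)$. By H\"older's
inequality and $\varphi_A\le\varphi$,
\[
|DV(u)\sigma|\le CV^{3/4}[\sigma],\qquad
|D^2V(u)(\sigma,\sigma)|\le CV^{1/2}[\sigma]^2 .
\]
Hence $\cL V\le-\alpha V+CV^{1/2}$ and $\Gamma V\le CV^{3/2}$.
By~\eqref{chain} and Young's inequality, for every integer $n\ge1$,
\begin{equation}\label{LVn}
\cL V^n\le-\alpha nV^n+C_nV^{n-1/2}\le-\tfrac12\alpha nV^n+C_n,
\end{equation}
and \eqref{lyap} yields
\begin{equation}\label{EVn}
\E V^n(u_t)\le\big(e^{-\alpha t/2}V(u_0)\big)^n+C_n .
\end{equation}
Assertion~(i) is trivial if $e^{-\alpha t/2}V(u_0)\ge1$. Otherwise it follows
from~\eqref{EVn} and Chebyshev's inequality.

\smallskip\noindent\emph{Step 2: proof of} (ii).
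By It\^o's formula and \eqref{LVn} with $n=1$,
\[
\frac\alpha2\int_0^tV(u_s)\,\dd s\le\rho+C_1t+M_t,\qquad
\langle M\rangle_t\le C\int_0^tV^{3/2}(u_s)\,\dd s,
\]
where $M$ is a continuous local martingale with $M_0=0$. Take
$K=2(C_1+2)/\alpha$. If \eqref{growth} fails, then $M_t>t+\rho$ for some~$t$,
and so $\sup_{t\le k\rho}M_t>k\rho$ for some integer $k\ge1$. Minkowski's
inequality and \eqref{EVn} with $n=3q$ give
\[
\big(\E\langle M\rangle_{k\rho}^{2q}\big)^{1/(2q)}
\le C_q\int_0^{k\rho}\big(\rho^{3/2}e^{-3\alpha s/4}+1\big)\,\dd s
\le C_q(k\rho)^{3/2}.
\]
By the Chebyshev and Burkholder--Davis--Gundy inequalities, the probability in
question is at most
\[
\sum_{k\ge1}(k\rho)^{-4q}\,\E\sup_{t\le k\rho}|M_t|^{4q}
\le C_q\sum_{k\ge1}(k\rho)^{-q}\le C_q\rho^{-q}.\qedhere
\]
\end{proof}

\subsection{Moments in \texorpdfstring{$H^2$}{H2}}

\begin{lemma}\label{L:H2}
For any $u_0\in H^2$ and $t\ge0$,
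\[
\big(\E\|u_t\|_{H^2}^{2q}\big)^{1/(2q)}\le C_q(1+\|u_0\|_{H^2})^{12}.
\]
\end{lemma}

\begin{proof}
By continuous dependence in~$H^1$ and lower semicontinuity of the $H^2$-norm,
we may again assume that $u_0\in H^4$. The statement does not involve~$A$, so
we take $A=4$. Writing $m=|u|^2$, we use the second-order energy
of~\cite{NP26}, normalized as
\[
G(u):=\|\partial_x^2u\|^2+\tfrac12\|\partial_xm\|^2 .
\]
The derivatives of its two terms in the direction $Y(u)$ are, respectively,
\[
-2\langle\partial_x^2u,i(\partial_x^2m)u\rangle
-4\langle\partial_x^2u,i(\partial_xm)\partial_xu\rangle
\qquad\text{and}\qquad
-2\langle(\partial_x^2m)u,i\partial_x^2u\rangle .
\]
The terms containing $\partial_x^2m$ cancel. Since $\|\partial_xm\|\le2V$ and
$\|\partial_xu\|_{L^\infty}\le(GV)^{1/4}$, we obtain
$DG(u)Y(u)\le8G^{3/4}V^{5/4}$. Furthermore, $DG(u)u\ge2G$ and, $H^1$ being an
algebra,
\[
|DG(u)\sigma|\le C(GV)^{1/2}\|\sigma\|_{H^2},\qquad
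|D^2G(u)(\sigma,\sigma)|\le CV\|\sigma\|_{H^2}^2 .
\]
By Young's inequality, $\cL G\le-\alpha G+CV^5$; also $\Gamma G\le CGV$. As
$q\ge2$, formula~\eqref{chain} gives
\[
\cL G^q\le-\alpha qG^q+C_qG^{q-1}V^5\le-\alpha G^q+C_qV^{5q}.
\]
Together with~\eqref{LVn}, this shows that $F=G^q+V^{6q}$ satisfies
$\cL F\le-\alpha F+C_q$. We conclude by~\eqref{lyap}, because
$\|u\|_{H^2}^{2q}\le C_qF(u)$ and $F(u)\le C_q(1+\|u\|_{H^2})^{24q}$.
\end{proof}

\subsection{Reaching a small ball}

\begin{lemma}\label{L:irr}
For any $\delta\in(0,1]$ there are $p\in(0,1)$ and $\rho_0\ge1$ such that
$P_\rho(u_0,B_{H^1}(\delta))\ge p$ whenever $\rho\ge\rho_0$ and
$u_0\in D_\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:V}(i), we can fix $R\ge1$ such that
\begin{equation}\label{return}
P_s(u_0,D_R)\ge\tfrac34-e^{-\alpha s/2}V(u_0),\qquad s\ge0,\ u_0\in H^1 .
\end{equation}
Suppose first that $u_0\in D_R$, and let $y$ be the solution of~\eqref{nls}
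with the same initial value and no noise. By~\eqref{det} and density,
$\|y_t\|_{H^1}^2\le Re^{-\alpha t}$. Choose~$T$ with
$Re^{-\alpha T}\le\delta^2/4$. As long as $\|u_t-y_t\|_{H^1}\le1$,
formula~\eqref{mild} gives
\[
\|u_t-y_t\|_{H^1}\le\|z_t\|_{H^1}+C_R\int_0^t\|u_s-y_s\|_{H^1}\,\dd s .
\]
By Gronwall's lemma and continuity, on the event
\[
\Big\{\sup_{t\le T}\|z_t\|_{H^1}\le\tfrac12\delta e^{-C_RT}\Big\}
\]
we have $\|u_t-y_t\|_{H^1}\le\delta/2$ on $[0,T]$, and hence
$\|u_T\|_{H^1}\le\delta$. This event does not depend on~$u_0$. Its
probability, which we call~$2p$, is positive, because $z$ is a centered
Gaussian random variable in the separable Banach space $C([0,T];H^1)$.

Now let $\rho\ge T$ and $u_0\in D_\rho$. The Markov property
and~\eqref{return} yield
\[
P_\rho(u_0,B_{H^1}(\delta))\ge2p\,P_{\rho-T}(u_0,D_R)
\ge2p\big(\tfrac34-\rho e^{-\alpha(\rho-T)/2}\big),
\]
which is at least~$p$ when $\rho$ is large.
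\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CXZZ25}

\bibitem[BFZ23]{BFZ23}
Z.~Brze\'zniak, B.~Ferrario, and M.~Zanella.
Ergodic results for the stochastic nonlinear Schr\"odinger equation with large
damping. \emph{J. Evol. Equ.}, 23(1):Paper No.~19, 2023.

\bibitem[BKS20]{BKS20}
O.~Butkovsky, A.~Kulik, and M.~Scheutzow.
Generalized couplings and ergodic rates for SPDEs and other Markov models.
\emph{Ann. Appl. Probab.}, 30(1):1--39, 2020.

\bibitem[BW19]{BW19}
O.~Butkovsky and F.~Wunderlich.
Asymptotic strong Feller property and local weak irreducibility via
generalized couplings. arXiv:1912.06121, 2019.

\bibitem[CXZ26]{CXZ26}
Y.~Chen, S.~Xiang, and Z.~Zhang.
Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded
degenerate noise. arXiv:2604.05911, 2026.

\bibitem[CXZZ25]{CXZZ25}
Y.~Chen, S.~Xiang, Z.~Zhang, and J.-C.~Zhao.
Exponential mixing for the randomly forced NLS equation.
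arXiv:2506.10318, 2025.

\bibitem[dBD03]{DD03}
A.~de~Bouard and A.~Debussche.
The stochastic nonlinear Schr\"odinger equation in $H^1$.
\emph{Stochastic Anal. Appl.}, 21(1):97--126, 2003.

\bibitem[DO05]{DO05}
A.~Debussche and C.~Odasso.
Ergodicity for a weakly damped stochastic non-linear Schr\"odinger equation.
\emph{J. Evol. Equ.}, 5(3):317--356, 2005.

\bibitem[EKZ17]{EKZ17}
I.~Ekren, I.~Kukavica, and M.~Ziane.
Existence of invariant measures for the stochastic damped Schr\"odinger
equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 5(3):343--367,
2017.

\bibitem[GMR17]{GMR17}
N.~Glatt-Holtz, J.~C. Mattingly, and G.~Richards.
On unique ergodicity in nonlinear stochastic partial differential equations.
\emph{J. Stat. Phys.}, 166:618--649, 2017.

\bibitem[GMR21]{GMR21}
N.~Glatt-Holtz, V.~R. Martinez, and G.~H. Richards.
On the long-time statistical behavior of smooth solutions of the weakly
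damped, stochastically-driven KdV equation. arXiv:2103.12942, 2021.

\bibitem[Hai02]{Ha02}
M.~Hairer.
Exponential mixing properties of stochastic PDEs through asymptotic coupling.
\emph{Probab. Theory Related Fields}, 124(3):345--380, 2002.

\bibitem[HM06]{HM06}
M.~Hairer and J.~C. Mattingly.
Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic
forcing. \emph{Ann. of Math. (2)}, 164(3):993--1032, 2006.

\bibitem[HM08]{HM08}
M.~Hairer and J.~C. Mattingly.
Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes
equations. \emph{Ann. Probab.}, 36(6):2050--2091, 2008.

\bibitem[Kat68]{Ka68}
T.~Kato.
Smooth operators and commutators. \emph{Studia Math.}, 31:535--546, 1968.

\bibitem[Kom97]{Ko97}
V.~Komornik.
Rapid boundary stabilization of linear distributed systems.
\emph{SIAM J. Control Optim.}, 35(5):1591--1613, 1997.

\bibitem[KS12]{KS12}
S.~Kuksin and A.~Shirikyan.
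\emph{Mathematics of Two-Dimensional Turbulence}.
Cambridge University Press, 2012.

\bibitem[LLS26]{LLS26}
R.~Liu, K.~Lu, and L.~Shi.
Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation
with degenerate noise. arXiv:2609.08645, 2026.

\bibitem[McS34]{Mc34}
E.~J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40(12):837--842, 1934.

\bibitem[NP26]{NP26}
V.~Nersesyan and T.~Pan.
Polynomial mixing for the weakly damped stochastic nonlinear Schr\"odinger
equation on the whole space. arXiv:2609.08935, 2026.

\bibitem[NS25]{NS25}
H.~D. Nguyen and K.~Seong.
Polynomial mixing for the stochastic Schr\"odinger equation with large damping
in the whole space. arXiv:2512.24599, 2025.

\bibitem[NZ24]{NZ24}
V.~Nersesyan and M.~Zhao.
Exponential mixing for the white-forced complex Ginzburg--Landau equation in
the whole space. \emph{SIAM J. Math. Anal.}, 56(3):3646--3678, 2024.

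\end{thebibliography}
\end{document}
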